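\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frL}{\mathfrak{L}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\ft}{{}^{\tau}}
\newcommand{\wt}{\widetilde}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\ctop}{c_{\mathrm{top}}}
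\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title[Generic modularity by classical intersection theory]{Generic modularity of higher theta series\\ by classical intersection theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng and Khan proved that the higher theta series of Feng--Yun--Zhang are modular in the Chow group of the generic locus of the moduli stack of Hermitian shtukas. Their proof uses motivic sheaves, categorical traces and a derived Fourier transform. We give a short proof that uses none of these. Its main step is an orthogonality relation for additive characters, with values in Chow groups, which follows from B\'ezout's theorem and the localization sequence. Serre duality turns this relation into a Poisson summation formula for special cycles, and a Gauss sum then gives modularity.
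\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical theta series is modular because of Poisson summation, and over a function field Poisson summation comes down to the fact that a non-trivial character of a finite group sums to zero. The purpose of this paper is to show that the same two steps explain the generic modularity of higher theta series, whose Fourier coefficients are algebraic cycles. Both steps can be carried out directly on cycles.

\subsection{Number theory background}
Kudla's program \cite{Kud} relates special cycles on Shimura varieties to first derivatives of $L$-functions. One of its central predictions is that generating series of special cycles are modular. Over function fields, Shimura varieties are replaced by moduli stacks of shtukas with any number $r$ of legs, and Yun and Zhang \cite{YZ} discovered that cycles on these stacks see $r$-th derivatives. Feng, Yun and Zhang constructed special cycles on moduli of Hermitian shtukas \cite{FYZ1}, assembled them into \emph{higher theta series}, and conjectured that these series are modular \cite{FYZ2}.

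\subsection{Main result}
Let $X$ be a smooth projective geometrically connected curve over $k=\F_q$, with $q$ odd. Let $\nu\colon X'\to X$ be an \'etale double cover with involution $\sigma$. Fix $n\ge m\ge1$ and $r\ge0$.

A $k$-point of the stack $\Bun_{GU^-(2m)}$ consists of a line bundle $\frM$ on $X$ and a rank $2m$ bundle $\cG$ on $X'$ with a perfect skew-Hermitian form valued in $\nu^*(\omega_X\otimes\frM)$. A $k$-point of $\Bun_{\wt P_m}$ has in addition a Lagrangian sub-bundle $\cE\subset\cG$. The higher theta series is a function
\[
\wt Z^r_m\colon \Bun_{\wt P_m}(k)\to \CH_{r(n-m)}(\Sht^r_{GU(n)}),
\]
where $\Sht^r_{GU(n)}$ is the stack of rank $n$ similitude Hermitian shtukas with $r$ legs. Its definition is recalled in \S\ref{ssec:theta}.

\subsubsection{The Modularity Conjecture}
The conjecture \cite[Conjecture 4.15]{FYZ2} asserts that $\wt Z^r_m(\cG,\cE)$ does not depend on $\cE$.

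\subsubsection{The generic locus}
Let $F'$ be the ring of rational functions on $X'$, and put $\eta^r=\Spec(F'\otimes_k\cdots\otimes_kF')$, with $r$ factors. The \emph{generic locus} is $\Sht^r_{GU(n)}\times_{(X')^r}\eta^r$. The legs are allowed to collide on it. As in \cite[\S10.3.2]{FK}, its Chow group is the inverse limit of the groups $\CH_*(S\times_{(X')^r}\eta^r)$, where $S$ runs over the Harder--Narasimhan truncations of $\Sht^r_{GU(n)}$, or equivalently over its quasi-compact open substacks.

\subsubsection{The generic modularity theorem}
We give a new proof of the following result \cite[Theorem 1.2.1]{FK}.

\begin{thm}[Feng--Khan]\label{thm:main}
The image of $\wt Z^r_m(\cG,\cE)$ in $\CH_{r(n-m)}(\Sht^r_{GU(n)}\times_{(X')^r}\eta^r)$ is independent of the Lagrangian sub-bundle $\cE\subset\cG$. Thus it defines a function on $\Bun_{GU^-(2m)}(k)$.
\end{thm}

\subsection{Discussion}
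For Shimura varieties, modularity in cohomology is due to Kudla and Millson \cite{KM}. Modularity in the Chow groups of orthogonal Shimura varieties comes from the work of Borcherds \cite{Bor}, Zhang \cite{Zh}, and Bruinier and Westerholt-Raum \cite{BWR}.

For shtukas, the $\ell$-adic realization of Theorem \ref{thm:main} was proved in \cite{FYZ3}. There the special cycles are expressed as traces of cohomological correspondences, and the correspondences are compared by a Fourier transform on derived vector bundles. Feng and Khan \cite{FK} lifted this argument to Chow groups by developing the traces and the Fourier transform for motivic sheaves. More recently Feng, Yun and Zhang \cite{FYZ4} proved the whole Modularity Conjecture. They again use the sheaf-cycle correspondence and a motivic derived Fourier transform (see also \cite{Zhou}), together with a proof of their Trace Conjecture in low corank. That theorem is stronger than Theorem \ref{thm:main}, and we do not recover it: our argument needs the legs to avoid a finite set.

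The outer frame of our proof is taken from \cite{FYZ3} and \cite{FK}. One reduces to two transverse Lagrangians, attaches to them a finite quadratic space, shows that their special cycles are exchanged by the Fourier transform on this space, and evaluates a Gauss sum. Nearly all the work in those papers goes into the third step (see \cite[\S10.7]{FK} for its statement), and it is the proof of this step that is new here.

Two other antecedents should be mentioned. For divisors, a relation of the same kind appears in Ding's work on toy shtukas \cite{Ding}, where the principal horospherical divisors are described by a finite Radon transform. The identity \eqref{eq:adjoint} below is a version of the one that pairs the kernel of an additive polynomial with the kernel of its adjoint, studied by Ore, Elkies and Poonen; see \cite{Poo}.

\subsection{Commentary on the proof}

\subsubsection{Orthogonality of characters}
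If $Z$ is a $k$-vector space of dimension $\rho$, $\xi$ is a linear form on it, and $\psi$ is a non-trivial character of $k$, then $\sum_{u\in Z}\psi(\xi(u))$ is $q^\rho$ for $\xi=0$ and vanishes otherwise. Theorem \ref{thm:orth} extends this to the solution space $Z$ of a system of Frobenius-linear equations over a base $S$, which has some virtual codimension $d$ in $S$. The linear forms on $Z$ are parametrized by a group scheme $T$ that is \emph{smooth} over $S$ of relative dimension $d$, and the character sum becomes a class of codimension $d$ on $T$. Off the zero section this class vanishes, by homotopy invariance. For dimension reasons it is then a multiple of the zero section, and B\'ezout's theorem determines the multiple.

\subsubsection{Poisson summation}
Once enough poles are allowed, the special cycle of one Lagrangian is such a space $Z$. By Serre duality, the special cycle of a transverse Lagrangian is a union of loci $\xi=0$. The orthogonality relation is then the required Fourier duality.

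\subsubsection{Prerequisites}
We use intersection theory as in \cite[Chapters 1--6]{Ful}, Serre duality and Lang's theorem. From \cite{FYZ1,FYZ2} we take the definitions and the three basic facts listed in \S\ref{ssec:special}. Derived geometry appears only when the definition of the special cycle classes is translated into a Segre class formula. No result of \cite{FYZ3,FK,FYZ4} is used.

\subsection{Outline}
After the conventions of \S\ref{sec:notation}, we prove the orthogonality relation in \S\ref{sec:linear} and the Poisson formula in \S\ref{sec:poisson}. Theorem \ref{thm:main} is deduced in \S\ref{sec:modularity}.

\section{Notation and conventions}\label{sec:notation}

\subsection{Spaces}
Stacks are Deligne--Mumford and of finite type over $k$, except for the moduli of shtukas and their special cycles, which are locally of finite type. Smooth stacks have pure dimension. We identify vector bundles with their total spaces.

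For a vector bundle $U$ on $S$, we write $U^*$ for its dual and $\ft U$ for its pullback by the $q$-Frobenius of $S$. The relative Frobenius $U\to\ft U$ is written $u\mapsto\ft u$. It raises coordinates to the $q$-th power, so its relative differential is zero. For sheaves on $X'\times S$, the symbol $\tau$ refers to the Frobenius of $S$, and $\Gamma$ denotes pushforward to $S$.

\subsection{Chow groups}
Chow groups have coefficients in $\Qbar$, and $\psi\colon k\to\Qbar^\times$ is a non-trivial character. For smooth $S$ we write $\CH^d(S)=\CH_{\dim S-d}(S)$. The operations of \cite{Ful} extend to stacks by \cite{Vis,Kr}. We use the localization sequence, and the fact that refined Gysin maps commute with proper pushforward, with flat pullback and with each other. We also use homotopy invariance: pullback along a torsor under a vector bundle is an isomorphism. In particular, all sections of a vector bundle induce the same pullback. Finally, pullback along a finite \'etale cover is injective.

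\subsection{Virtual classes}
Let $S$ be smooth and let $Z\to S$ be finite and unramified, with normal cone $C_{Z/S}$. For $N\in K_0(Z)$ of rank $d$, put
\[
[Z]_N=\bigl\{c(N)\cap s(C_{Z/S})\bigr\}_{\dim S-d}\in\CH_{\dim S-d}(Z).
\]
This commutes with \'etale base change on $S$ and with restriction to open and closed substacks of $Z$. The next lemma is standard (compare Siebert's formula \cite{Sie}). It allows us to compare virtual classes by comparing only the classical stacks $Z$ and the classes $N$.

\begin{lemma}\label{lem:segre}
Let $Z\to S$ be as above.
\begin{enumerate}
\item Suppose $Z=f^{-1}(Y')$, where $A\to S$ is smooth, $f\colon A\to Y$ is a morphism and $i\colon Y'\hookrightarrow Y$ is a regular embedding. Then $i^![A]=[Z]_N$ for $N=f^*N_{Y'/Y}-T_{A/S}$.
\item Suppose $Z$ is the classical truncation of a derived stack, quasi-smooth over $S$, whose relative tangent complex restricts on $Z$ to $N[-1]$ for a vector bundle $N$. Then the fundamental class of this derived stack is $[Z]_N$.
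\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite[Proposition 6.1(a)]{Ful}, $i^![A]$ is the part of $c(f^*N_{Y'/Y})\cap s(C_{Z/A})$ of the expected dimension. The exact sequence of cones $T_{A/S}|_Z\to C_{Z/A}\to C_{Z/S}$ gives $s(C_{Z/S})=c(T_{A/S})\cap s(C_{Z/A})$ \cite[Example 4.1.6]{Ful}.

(2) By \cite[\S3.3]{Khan}, the fundamental class is the virtual class of Behrend and Fantechi \cite{BF}, which is the intersection of $C_{Z/S}\subset N$ with the zero section. This is $[Z]_N$ by \cite[Example 4.1.8]{Ful}.
\end{proof}

\section{Orthogonality for linear shtukas}\label{sec:linear}

This section contains the main idea of the paper. It concerns vector bundles on an arbitrary smooth stack $S$, and the curve plays no role.

\subsection{Linear shtukas}

\begin{defn}
A \emph{linear shtuka} over $S$ is a diagram of vector bundles and linear maps
\[
U_0\xleftarrow{\ \beta_1\ }A_1\xrightarrow{\ \alpha_1\ }U_1\xleftarrow{\ \beta_2\ }\cdots\xleftarrow{\ \beta_r\ }A_r\xrightarrow{\ \alpha_r\ }U_r=\ft U_0\qquad(r\ge1)
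\]
in which each $\beta_i$ is injective on every fiber. Nothing is required of the $\alpha_i$.
\end{defn}

Given a linear shtuka, put
\[
A=\bigoplus_{i=1}^rA_i,\qquad B=\bigoplus_{i=1}^rU_i,\qquad P=\bigoplus_{i=1}^r\coker\beta_i,\qquad \rho=\rank U_0,\qquad d=\rank P.
\]
Then $\rank B-\rank A=d$. Define $\phi\colon A\to B$ by
\begin{equation}\label{eq:phi}
\phi(u_1,\dots,u_r)=\bigl(\alpha_1u_1-\beta_2u_2,\ \dots,\ \alpha_{r-1}u_{r-1}-\beta_ru_r,\ \alpha_ru_r-\ft(\beta_1u_1)\bigr).
\end{equation}
Let $\zeta\colon Z\to S$ be the preimage of the zero section $0\colon S\to B$, and let $[Z]^\vir=0^![A]\in\CH_{\dim S-d}(Z)$.

\begin{lemma}[B\'ezout]\label{lem:bezout}
The morphism $\phi$ is finite, and $\zeta_*[Z]^\vir=q^\rho c_d(P)$.
\end{lemma}

\begin{proof}
Let $\overline A$ be the bundle of lines in $A\oplus\cO$, with homogeneous coordinates $(u:z)$. For $b\in B$, homogenize the equation $\phi(u)=b$ to
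\[
\alpha_iu_i-\beta_{i+1}u_{i+1}=zb_i\quad(i<r),\qquad z^{q-1}\alpha_ru_r-\ft(\beta_1u_1)=z^qb_r .
\]
There are no solutions with $z=0$: the last equation forces $u_1=0$, and the others then give $u_2=\dots=u_r=0$ in turn. So the graph of $\phi$ is closed in $\overline A\times_SB$. Hence $\phi$ is proper, and being affine it is finite.

For $b=0$ the equations define a section of $U_1(1)\oplus\dots\oplus U_{r-1}(1)\oplus(\ft U_0)(q)$ with zero scheme $Z$. Therefore $[Z]^\vir$ pushes forward to the top Chern class of this bundle on $\overline A$. By the splitting principle $\ctop((\ft U_0)(q))=q^\rho\ctop(U_0(1))$, so this class equals
\[
q^\rho\prod_{i=0}^{r-1}\ctop(U_i(1))=q^\rho\,\ctop(A(1))\,c_d(P(1)).
\]
Now $\ctop(A(1))$ is the class of the section $\{u=0\}$ of $\overline A\to S$, along which $\cO(1)$ is trivial. Pushing forward to $S$ gives the formula.
\end{proof}

\subsection{The group of linear forms}\label{ssec:T}
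Let $T\subset\bigoplus_{i=0}^{r-1}U_i^*$ be the closed subgroup scheme of those $\xi=(\xi_0,\dots,\xi_{r-1})$ that satisfy
\begin{equation}\label{eq:T}
\xi_{i-1}\circ\beta_i=\xi_i\circ\alpha_i\quad(1\le i\le r),\qquad\text{where }\xi_r:=\ft\xi_0 .
\end{equation}

\begin{lemma}\label{lem:smooth}
The group $T$ is smooth over $S$ of relative dimension $d$. Its Lie algebra has the same class in $K_0(S)$ as $P^*$.
\end{lemma}

\begin{proof}
The equations \eqref{eq:T} present $T$ as the kernel of a homomorphism $\bigoplus_{i=0}^{r-1}U_i^*\to\bigoplus_{i=1}^rA_i^*$. Since $\xi_0\mapsto\ft\xi_0$ has zero differential, the differential of this homomorphism is block triangular, with the surjections $\beta_i^*$ on the diagonal. It is therefore surjective, and its kernel is an iterated extension of the bundles $(\coker\beta_i)^*$.
\end{proof}

A section $\xi$ of $T$ gives two linear functions,
\[
y_\xi\colon A\to\A^1,\quad y_\xi(u)=\xi_0(\beta_1u_1),\qquad\qquad \ell_\xi\colon B\to\A^1,\quad \ell_\xi(b)=\sum_{i=1}^r\xi_i(b_i).
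\]
By \eqref{eq:T} the sum $\ell_\xi(\phi(u))$ telescopes, and we obtain
\begin{equation}\label{eq:adjoint}
\ell_\xi\circ\phi=y_\xi-y_\xi^{\,q}.
\end{equation}
Thus $y_\xi$ restricts to a locally constant $k$-valued function on $Z$, and we can form the character sum
\[
\Phi(\xi)=\zeta_*\bigl(\psi(y_\xi)\,[Z]^\vir\bigr)\in\CH^d(S).
\]
Its formation commutes with pullback along smooth morphisms and along closed embeddings of smooth stacks. In particular, take $T$ itself as the base and let $\Phi^\univ\in\CH^d(T)$ be the character sum of the tautological section. Then $\Phi(\xi)=\xi^*\Phi^\univ$ for every section $\xi$.

\subsection{The orthogonality relation}
Let $[0_T]\in\CH^d(T)$ be the class of the zero section.

\begin{thm}\label{thm:orth}
We have $\Phi^\univ=(-1)^dq^\rho\,[0_T]$. Hence $\Phi(\xi)=(-1)^dq^\rho\,\xi^*[0_T]$ for every section $\xi$ of $T$.
\end{thm}

\begin{proof}
\emph{Step 1: $\Phi(\xi)=0$ if $\xi$ vanishes nowhere.} Since $\xi_0$ and $\xi_r$ vanish at the same points, $\ell_\xi\colon B\to\cO$ is surjective. Then $\ell_\xi^{-1}(1)\to S$ is a torsor under the vector bundle $B'=\ker\ell_\xi$. By homotopy invariance we may pull back to it, and so assume that $B=B'\times\A^1$ with $\ell_\xi$ the second projection. By \eqref{eq:adjoint}, $\phi$ factors as
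\[
A\xrightarrow{\ \wt\phi=(\phi',\,y_\xi)\ }B'\times\A^1\xrightarrow{\ (b',y)\mapsto(b',\,y-y^q)\ }B'\times\A^1 ,
\]
where $\phi'$ is the first component of $\phi$. The map $\wt\phi$ is finite because $\phi$ is. The second map is \'etale, and the preimage of the zero section under it is the disjoint union of the sections $s_c=(0,c)$ for $c\in k$. So the part of $[Z]^\vir$ on which $y_\xi=c$ is $s_c^![A]$, and its pushforward to $S$ is $s_c^*\,\wt\phi_*[A]$. This does not depend on $c$, because the $s_c$ are sections of one vector bundle. As $\sum_c\psi(c)=0$, we get $\Phi(\xi)=0$.

\emph{Step 2: the theorem holds if $S$ is connected and $c_d(P)\ne0$.} By Step 1, $\Phi^\univ$ vanishes on the complement of the zero section of $T$. The zero section is irreducible of codimension $d$, so the localization sequence gives $\Phi^\univ=\lambda[0_T]$ for some $\lambda\in\Qbar$. Pull this back along the zero section. The left side becomes $\Phi(0)=q^\rho c_d(P)$ by Lemma \ref{lem:bezout}. The right side becomes $\lambda c_d(P^*)=(-1)^d\lambda c_d(P)$ by Lemma \ref{lem:smooth} and the self-intersection formula. Hence $\lambda=(-1)^dq^\rho$.

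\emph{Step 3: the general case.} We may assume that $S$ is connected. Let $S'$ be the total space of $\cO(q-1)$ over $S\times\PP^d$, and let $\theta$ be the tautological section of $\cO(q-1)$ on $S'$. Define a linear shtuka over $S'$ by
\[
A_i'=A_i(1),\qquad U_i'=U_i(1)\ \ (i<r),\qquad U_r'=\ft U_0'=U_r(q),\qquad\alpha_r'=\theta\alpha_r,
\]
keeping all the other maps. It has the same $\rho$ and $d$, and $P'=P(1)$. The class $c_d(P')$ is non-zero, since its restriction to $S\times\PP^d$ pushes forward to $[S]$. So the theorem holds over $S'$ by Step 2.

Choose a $k$-point of $\PP^d$ and a basis vector $v$ of the fiber of $\cO(1)$ there. Then $v^{\otimes(q-1)}$ defines a section $S\to S'$, along which the new linear shtuka pulls back to the given one. Both $\Phi^\univ$ and $[0_T]$ commute with this base change, so the theorem holds over $S$.
\end{proof}

\begin{example}
Let $S$ be the variety of planes in $k^3$, blown up at its $k$-points. Write $H$ for the hyperplane class, and $E_W$ for the exceptional curve over a rational plane $W$. Take $r=1$, let $U_0$ be the tautological plane, and let $A_1$ be the line bundle that is generically $U_0\cap\ft U_0$. Then $Z$ is a disjoint union indexed by $v\in k^3$, and the piece indexed by $v$ has class $H-\sum_{W\ni v}E_W$. For a non-zero linear form $\xi$ on $k^3$ we find $\Phi(\xi)=-q^2E_{\ker\xi}$, as the theorem predicts.
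\end{example}

\section{Poisson summation for special cycles}\label{sec:poisson}

In this section we apply Theorem \ref{thm:orth} to spaces of global sections of Hermitian shtukas. We fix a line bundle $\frL$ on $X$.

\subsection{Special cycles}\label{ssec:special}
Write $\Sht=\Sht^r_{U(n),\frL}$. A point of $\Sht$ over a scheme $S$ consists of legs $x_1,\dots,x_r\in X'(S)$ and a chain of rank $n$ vector bundles on $X'\times S$,
\[
\cF_0\supset\cF_1^\flat\subset\cF_1\supset\cdots\supset\cF_r^\flat\subset\cF_r\cong\ft\cF_0 .
\]
The quotients $\cF_{i-1}/\cF_i^\flat$ and $\cF_i/\cF_i^\flat$ are line bundles on the graphs of $x_i$ and $\sigma x_i$ respectively. Each $\cF_i$ carries a perfect Hermitian form $h$ with values in $\nu^*(\omega_X\otimes\frL)$, and these forms are compatible with all the maps in the chain. The Hermitian dual of $\cF_i^\flat=\cF_{i-1}\cap\cF_i$ is $\cF_i^\sharp=\cF_{i-1}+\cF_i$. (If $r=0$, we insert one trivial step $\cF_0=\cF_1^\flat=\cF_1\cong\ft\cF_0$, so that the chain has positive length.)

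Let $\cE$ be a rank $m$ bundle on $X'$. The special cycle $\zeta\colon\cZ_\cE\to\Sht$ classifies sections $t_i$ of $\cE^*\otimes\cF_i$ such that $t_{i-1}$ and $t_i$ come from one section of $\cE^*\otimes\cF_i^\flat$, and $t_r=\ft t_0$. Pulling back $h$ along $t_0$ gives a Hermitian form $a(t)$ on $\cE$. This is locally constant, and $\cZ_\cE$ is the disjoint union of the substacks $\cZ_\cE(a)$ on which $a(t)=a$. We use three facts.
\begin{enumerate}
\item $\Sht$ is a smooth Deligne--Mumford stack of dimension $rn$ (\cite[Lemma 6.9]{FYZ1}, \cite{FYZ2}).
\item Each $\cZ_\cE(a)$ is finite and unramified over $\Sht$ (\cite[Proposition 7.5]{FYZ1}, \cite{FYZ2}). Since $\zeta$ is of finite type, it is therefore finite and unramified too.
\item The special cycle class $[\cZ_\cE]=\sum_a[\cZ_\cE(a)]$ is the fundamental class of the quasi-smooth derived stack obtained by reading the definition of $\cZ_\cE$ with derived spaces of sections and derived fiber products \cite[\S\S5--6]{FYZ2}.
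\end{enumerate}

\begin{lemma}\label{lem:class}
Over any quasi-compact open substack of $\Sht$ we have $[\cZ_\cE]=[\cZ_\cE]_{N_\cE}$, where $N_\cE$ is the rank $mr$ bundle $\bigoplus_i\Gamma(\cE^*\otimes\cF_i/\cF_i^\flat)$.
\end{lemma}

\begin{proof}
Put $K_i=R\Gamma(\cE^*\otimes\cF_i)$ and $K_i^\flat=R\Gamma(\cE^*\otimes\cF_i^\flat)$. Over $\Sht$, the derived stack in (3) is the derived zero locus of the map between the total spaces of $\bigoplus_{i\ge1}K_i^\flat$ and $\bigoplus_{i\ge1}K_i$ given by formula \eqref{eq:phi}. The differential of this map is block triangular, with the natural maps $K_i^\flat\to K_i$ on the diagonal. So the relative tangent complex is $N[-1]$, where $N$ is an iterated extension of the summands of $N_\cE$. Apply Lemma \ref{lem:segre}(2).
\end{proof}

On each geometric fiber the Hermitian form gives $\deg\cF_i=n(\deg\omega_X+\deg\frL)$. By Riemann--Roch, the Euler characteristic of $\cE^*\otimes\cF_i$ is therefore
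\begin{equation}\label{eq:rho}
\rho(\cE)=n(m\deg\frL-\deg\cE).
\end{equation}

\subsection{Level structures}\label{ssec:level}
Let $\Sigma\subset X'$ be a non-empty finite $\sigma$-stable set of closed points. Let $\cE_1,\cE_2$ be rank $m$ bundles on $X'$, with a pairing
\[
\cE_1^*\times\sigma^*\cE_2^*\dashrightarrow\nu^*\frL^{-1}
\]
that is defined and perfect away from $\Sigma$. Let $\cL_1$ be the sheaf of rational sections of $\cE_1^*$ that pair regularly with $\cE_2^*$, and define $\cL_2$ symmetrically. We assume that $\cL_j\subset\cE_j^*$. Then $Q_j=\cE_j^*/\cL_j$ is a torsion sheaf supported in $\Sigma$.

Tensoring the pairing with $h$ assigns a meromorphic one-form $\{t,s\}$ to local sections $t$ of $\cE_1^*\otimes\cF_i$ and $s$ of $\cE_2^*\otimes\cF_i$. It is linear in $t$ and $\sigma$-linear in $s$. Up to $\sigma^*$, it identifies the Serre duals of
\begin{equation}\label{eq:duals}
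\cE_1^*\otimes\cF_i,\quad\cE_1^*\otimes\cF_i^\flat,\quad\cL_1\otimes\cF_i\qquad\text{with}\qquad\cL_2\otimes\cF_i,\quad\cL_2\otimes\cF_i^\sharp,\quad\cE_2^*\otimes\cF_i,
\end{equation}
in this order.

Let $S$ be a connected stack of finite type, \'etale over $\Sht$, on which the legs avoid $\Sigma$. From now on all special cycles are pulled back to $S$. The vector bundle $\cV_j=\Gamma(Q_j\otimes\cF_i)$ does not depend on $i$, so it comes with an isomorphism $\cV_j\cong\ft\cV_j$. By Lang's theorem (see \cite[Proposition 4.1.1]{Katz}), its Frobenius-fixed sections form a local system $V_j$ of $k$-vector spaces with $\cV_j=V_j\otimes_k\cO_S$. After replacing $S$ by a connected finite \'etale cover, we assume that $V_1$ and $V_2$ are constant. By \eqref{eq:duals}, the sum of the residues along $\Sigma$,
\[
\pair{t,s}=\Res_\Sigma\{t,s\},
\]
is a perfect pairing between $\cV_1$ and $\cV_2$. It commutes with Frobenius, so it restricts to a perfect pairing $V_1\times V_2\to k$.

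For a point $t$ of $\cZ_{\cE_j}$, the common image $\bar t\in\cV_j$ of the $t_i$ is fixed by Frobenius. Thus $t\mapsto\bar t$ is a locally constant function with values in $V_j$. For $v\in V_j$, let
\[
z_j(v)\in\CH^{mr}(S)
\]
be the pushforward of the part of $[\cZ_{\cE_j}]$ on which $\bar t=v$. Put $\rho_j=\rho(\cE_j)$.

\subsection{The Poisson formula}

\begin{thm}\label{thm:poisson}
For every $w\in V_2$ we have
\[
\sum_{v\in V_1}\psi(\pair{v,w})\,z_1(v)=(-1)^{mr}q^{\rho_1}\,z_2(w)\in\CH^{mr}(S).
\]
\end{thm}

\begin{proof}
\emph{Step 1: the case where $H^1(\cE_1^*\otimes\cF_i^\flat)=0$ for all $i$, at every geometric point of $S$.} The same vanishing then holds for each $\cF_i$. Hence
\[
U_i=\Gamma(\cE_1^*\otimes\cF_i),\qquad A_i=\Gamma(\cE_1^*\otimes\cF_i^\flat)
\]
are vector bundles that commute with base change, and they form a linear shtuka with $\rho=\rho_1$ and $d=mr$. Its space $Z$ is $\cZ_{\cE_1}$, and $B-A=N_{\cE_1}$ in $K_0(S)$. So $[Z]^\vir=[\cZ_{\cE_1}]$ by Lemmas \ref{lem:segre}(1) and \ref{lem:class}.

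The linear forms $\xi_i(t)=\pair{\bar t,w}$ on the $U_i$ satisfy \eqref{eq:T}, so they define a section $\xi$ of $T$. The left side of the theorem is $\Phi(\xi)$. By Theorem \ref{thm:orth}, it remains to show that $\xi^*[0_T]=z_2(w)$.

Let $Y\subset S$ be the zero scheme of $\xi$. The section $\xi$ is a regular embedding whose normal bundle is the Lie algebra of $T$. So $\xi^*[0_T]$ is the pushforward of $[Y]_{P^*}$, by Lemmas \ref{lem:segre}(1) and \ref{lem:smooth}. In view of Lemma \ref{lem:class}, it suffices to identify $P^*$ with $N_{\cE_2}$, and $Y$ with the part of $\cZ_{\cE_2}$ on which $\bar t=w$. Both follow from Serre duality, which by \eqref{eq:duals} gives
\begin{equation}\label{eq:serre}
R\Gamma(\cL_2\otimes\cF_i)=U_i^*[-1],\qquad R\Gamma(\cL_2\otimes\cF_i^\sharp)=A_i^*[-1].
\end{equation}

For the first identification, \eqref{eq:serre} yields
\[
(\coker\beta_i)^*=\ker(U_{i-1}^*\to A_i^*)=\Gamma(\cL_2\otimes\cF_i^\sharp/\cF_{i-1})=\Gamma(\cE_2^*\otimes\cF_i/\cF_i^\flat).
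\]
The last equality holds because $\cF_i^\sharp/\cF_{i-1}=\cF_i/\cF_i^\flat$ is supported away from $\Sigma$.

For the second, take any affine scheme $S'$ over $S$. By \eqref{eq:serre} there is an exact sequence
\[
0\to H^0(X'\times S',\cE_2^*\otimes\cF_i)\to\cV_2(S')\to U_i^*(S').
\]
Serre duality is computed by residues, so the last map sends $w$ to $\pm\xi_i$. Thus $w$ lifts to sections $s_i$ of $\cE_2^*\otimes\cF_i$ for all $i$ if and only if $S'\to S$ factors through $Y$, and the lifts are then unique. They automatically form a point of $\cZ_{\cE_2}$. Indeed, $s_{i-1}-s_i$ is a global section of $\cL_2\otimes\cF_i^\sharp$, which vanishes by \eqref{eq:serre}; and $s_r=\ft s_0$ by uniqueness, since $\ft w=w$. This completes Step 1.

\emph{Step 2: the general case.} The divisor $\Sigma$ is ample and $S$ is quasi-compact. So for a large multiple $\Delta$ of $\Sigma$, the bundle $\cE_1^+=\cE_1(-\Delta)$ satisfies the hypothesis of Step 1. Mark with a $+$ the objects attached to the pair $(\cE_1^+,\cE_2)$, passing to a further finite \'etale cover of $S$ to make $V_1^+$ and $V_2^+$ constant.

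We have $\cL_1^+=\cL_1$ and $\cL_2^+=\cL_2(-\Delta)$. This gives an inclusion $V_1\subset V_1^+$ of codimension $\rho_1^+-\rho_1$, whose transpose is the natural surjection $V_2^+\to V_2$. The stack $\cZ_{\cE_1}$ is the open and closed part of $\cZ_{\cE_1^+}$ on which $\bar t\in V_1$. Moreover $N_{\cE_1^+}=N_{\cE_1}$, because the legs avoid $\Sigma$. Hence
\[
z_1^+(v)=z_1(v)\quad(v\in V_1),\qquad\qquad\sum_{w^+\mapsto w}z_2^+(w^+)=z_2(w),
\]
the first by Lemma \ref{lem:class} and the second by definition. Now sum the formula of Step 1 over all $w^+\in V_2^+$ above $w$. The sum $\sum_{w^+}\psi(\pair{v,w^+})$ equals $q^{\rho_1^+-\rho_1}\psi(\pair{v,w})$ if $v\in V_1$, and is zero otherwise. Dividing by $q^{\rho_1^+-\rho_1}$ gives the theorem.
\end{proof}

\section{Generic modularity of higher theta series}\label{sec:modularity}

In this section we deduce Theorem \ref{thm:main} from Theorem \ref{thm:poisson}, by the argument that applies to classical theta series.

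\subsection{Higher theta series}\label{ssec:theta}
Let $\varepsilon\colon\Pic_X(k)\to\{\pm1\}$ be the quadratic character of $X'/X$. Fix a character $\chi\colon\Pic_{X'}(k)\to\Qbar^\times$ with $\chi\circ\nu^*=\varepsilon^n$. Fix $(\cG,\frM)\in\Bun_{GU^-(2m)}(k)$ and put $\frL=\omega_X\otimes\frM$.

For a Lagrangian sub-bundle $\cE\subset\cG$, the form on $\cG$ identifies $\cG/\cE$ with $\sigma^*\cE^*\otimes\nu^*\frL$. The extension class $e_{\cG,\cE}\in\Ext^1(\cG/\cE,\cE)$ therefore pairs, by Serre duality, with Hermitian maps $a\colon\cE\to\sigma^*\cE^*\otimes\nu^*(\omega_X\otimes\frL)$. The higher theta series \cite[\S4.6]{FYZ2} is
\begin{equation}\label{eq:theta}
\wt Z^r_m(\cG,\cE)=\chi(\det\cE)\,q^{n(\deg\cE-\deg\frL-\deg\omega_X)/2}\,\Theta(\cE),\qquad
\Theta(\cE)=\sum_a\psi(\pair{e_{\cG,\cE},a})\,\zeta_*[\cZ_\cE(a)].
\end{equation}
This is a class on $\Sht=\Sht^r_{U(n),\frL}$. It is regarded as a class on $\Sht^r_{GU(n)}$ by pushing forward along the natural finite map.

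\subsection{The generic modularity theorem}
For any finite set $\Sigma\subset X'$, the map $\eta^r\to(X')^r$ factors through $(X'\smallsetminus\Sigma)^r$. So Theorem \ref{thm:main} is a consequence of the following statement.

\begin{thm}\label{thm:open}
Let $\cE_1,\cE_2\subset\cG$ be Lagrangian sub-bundles. There is a finite set $\Sigma\subset X'$ such that $\wt Z^r_m(\cG,\cE_1)=\wt Z^r_m(\cG,\cE_2)$ on every quasi-compact open substack of $\Sht$ on which the legs avoid $\Sigma$.
\end{thm}

\subsubsection{Reduction to transverse Lagrangians}
Call $\cE_1$ and $\cE_2$ \emph{transverse} if $\cE_1\cap\cE_2=0$. We will prove the following.

\begin{prop}\label{prop:transverse}
Suppose $\cE_1$ and $\cE_2$ are transverse. Let $\Sigma$ be a non-empty finite $\sigma$-stable set containing the support of $\cG/(\cE_1\oplus\cE_2)$. Then on every quasi-compact open substack of $\Sht$ on which the legs avoid $\Sigma$,
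\[
\wt Z^r_m(\cG,\cE_1)=\delta\cdot\wt Z^r_m(\cG,\cE_2),\qquad\text{where }\delta=(-1)^{mr}\varepsilon(\frL)^{mn}.
\]
\end{prop}

There is no need to evaluate the sign $\delta$. For arbitrary $\cE_1$ and $\cE_2$, choose a Lagrangian $\cE_3$ transverse to both, and apply the proposition to $(\cE_1,\cE_3)$ and $(\cE_3,\cE_2)$. Since $\delta^2=1$, Theorem \ref{thm:open} follows.

To see that $\cE_3$ exists, work in the generic fiber of $\cG$, whose Lagrangian subspaces correspond to the Lagrangian sub-bundles by saturation. The Lagrangians transverse to $\cE_1$ form an affine space over the function field $F$ of $X$, and transversality to $\cE_2$ is an open condition on it. Over $\overline F$ the problem becomes that of finding a common complement to two $m$-dimensional subspaces of a $2m$-dimensional space, so this open set is non-empty. It has an $F$-point because $F$ is infinite.

\subsection{The quadratic space of two transverse Lagrangians}
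From now on $\cE_1$, $\cE_2$ and $\Sigma$ are as in Proposition \ref{prop:transverse}. Dualizing $\cE_1\oplus\cE_2\subset\cG$ gives an inclusion $\cG^*\subset\cE_1^*\oplus\cE_2^*$. It is an equality away from $\Sigma$, and $\cG^*$ surjects onto each summand. The bundle $\cG^*$ carries a perfect skew-Hermitian form with values in $\nu^*\frL^{-1}$, for which the two summands are isotropic. This form restricts to a pairing between $\cE_1^*$ and $\cE_2^*$ as in \S\ref{ssec:level}.

A rational section of $\cE_1^*$ pairs regularly with $\cE_2^*$ if and only if it pairs regularly with $\cG^*$, that is, if and only if it lies in $\cG^*$. The same holds with the indices exchanged. Hence
\[
\cL_1=\cG^*\cap\cE_1^*=(\cG/\cE_2)^*,\qquad\cL_2=\cG^*\cap\cE_2^*=(\cG/\cE_1)^*,
\]
and the two projections identify $Q=\cG^*/(\cL_1\oplus\cL_2)$ with $Q_1$ and with $Q_2$. The torsion sheaves $Q_1$ and $\sigma^*Q_2$ are dual, so they have the same divisor. The divisor of $Q$ is thus $\sigma$-invariant, and equals $\nu^*D$ for a divisor $D$ on $X$. Since $\cL_1\cong\sigma^*\cE_2\otimes\nu^*\frL^{-1}$, taking determinants gives
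\begin{equation}\label{eq:det}
\nu^*\cO(D)\cong(\det\cE_1)^{-1}\otimes(\sigma^*\det\cE_2)^{-1}\otimes\nu^*\frL^{m}.
\end{equation}

Take $S$ as in \S\ref{ssec:level}. We now have $V_1=V_2=:V$, with a perfect bilinear form $\pair{\,,}$. By \eqref{eq:rho} and \eqref{eq:det},
\begin{equation}\label{eq:dim}
\dim V=2n\deg D=\rho_1+\rho_2 .
\end{equation}

\begin{lemma}\label{lem:quadratic}
The form $\pair{\,,}$ on $V$ is symmetric. There is a constant $\kappa\in k^\times$ such that
\[
\pair{e_{\cG,\cE_1},a(t)}=\kappa\pair{\bar t,\bar t}\ \text{ on }\cZ_{\cE_1},\qquad
\pair{e_{\cG,\cE_2},a(t)}=-\kappa\pair{\bar t,\bar t}\ \text{ on }\cZ_{\cE_2}.
\]
\end{lemma}

\begin{proof}
We may work over a geometric point of $S$. The pairing $\{\,,\}$ is the restriction of the skew-Hermitian form on $\cG^*\otimes\cF_0$, which we denote in the same way. As $\Sigma$ is $\sigma$-stable, $\Res_\Sigma\{\,,\}$ is alternating. Let $w=(w_1,w_2)$ and $w'=(w_1',w_2')$ be sections of $\cG^*\otimes\cF_0$ near $\Sigma$, with images $\bar w,\bar w'$ in $\Gamma(Q\otimes\cF_0)$. By definition $\pair{\bar w,\bar w'}=\Res_\Sigma\{w_1,w_2'\}$. Since $\{w,w'\}$ is regular,
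\[
0=\Res_\Sigma\{w_1,w_2'\}+\Res_\Sigma\{w_2,w_1'\}=\pair{\bar w,\bar w'}-\pair{\bar w',\bar w}.
\]
This proves the symmetry.

Let $\cE\subset\cG$ be any Lagrangian and $t\colon\cE\to\cF_0$ a map. The class $t\circ e_{\cG,\cE}\in H^1((\cG/\cE)^*\otimes\cF_0)$ is the obstruction to extending $t$ to $\cG$. The map $a(t)$ is the composite of $t$ with its Hermitian adjoint. Hence $\pair{e_{\cG,\cE},a(t)}$ is the Serre duality pairing of $t$ with this obstruction class, taken with respect to $\{\,,\}$. This holds up to a non-zero factor which depends only on the normalization of the pairings, and not on $\cE$ or $t$.

For $\cE=\cE_1$, the section $(t,0)$ extends $t$ away from $\Sigma$. Near $\Sigma$, choose an extension $(t,w_2)$. The obstruction class is represented by the difference $w_2$, and its pairing with $t$ is $\Res_\Sigma\{t,w_2\}=\pair{\bar t,\bar t}$. For $\cE=\cE_2$, the same recipe with the extensions $(0,t)$ and $(w_1,t)$ gives $\Res_\Sigma\{t,w_1\}=-\Res_\Sigma\{w_1,t\}=-\pair{\bar t,\bar t}$.
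\end{proof}

\subsection{The Gauss sum}

\begin{lemma}\label{lem:gauss}
For every $c\in k^\times$ we have $\sum_{v\in V}\psi(c\pair{v,v})=\varepsilon(D)^n\,q^{(\rho_1+\rho_2)/2}$.
\end{lemma}

\begin{proof}
Functions $f$ on $X'$ that are regular at $\Sigma$ act on $V$, and $\pair{fv,v'}=\pair{v,(\sigma^*f)v'}$. So $V$ is the orthogonal sum of its parts $V_x$ supported over the points $x\in\nu(\Sigma)$. We have $\#V_x=q_x^{2nD_x}$, where $q_x$ is the order of the residue field $k_x$ and $D_x$ is the multiplicity of $x$ in $D$. By \eqref{eq:dim} it is enough to prove the following. If $M$ is a finite module supported over $x$, with a perfect symmetric form of this kind, and $\#M=q_x^{2l}$, then
\[
G(M):=\sum_{v\in M}\psi(c\pair{v,v})=(\varepsilon(x)q_x)^l .
\]

If $M'\subset M$ is a totally isotropic submodule, summing over its cosets gives $G(M)=\#M'\cdot G(M'^\perp/M')$. If $x$ splits in $X'$, take for $M'$ the part of $M$ supported at one of the two points above $x$. Then $M'^\perp=M'$ and $G(M)=q_x^l$.

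Suppose $x$ is inert, with uniformizer $\varpi$. If $\varpi^jM\ne0=\varpi^{j+1}M$ for some $j\ge1$, then $M'=\varpi^jM$ is totally isotropic, and passing to $M'^\perp/M'$ lowers $l$ by an even number. By induction we may therefore assume $\varpi M=0$. Then $M$ is an $l$-dimensional vector space over the quadratic extension $k_x'$ of $k_x$, and $\pair{\,,}$ is the trace to $k$ of a non-degenerate Hermitian form. Such a form has an orthonormal basis. The norm $k_x'\to k_x$ takes each non-zero value $q_x+1$ times, so
\[
G(M)=\Bigl(\sum_{z\in k_x'}\psi\bigl(2c\Tr_{k_x/k}\Nm z\bigr)\Bigr)^l=\bigl(1-(q_x+1)\bigr)^l=(-q_x)^l.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:transverse}}
It suffices to prove the identity on a finite \'etale cover of each connected component of the given open substack, so we work on $S$ as above. By Lemma \ref{lem:quadratic},
\[
\Theta(\cE_1)=\sum_{v\in V}\psi(\kappa\pair{v,v})\,z_1(v),\qquad\Theta(\cE_2)=\sum_{w\in V}\psi(-\kappa\pair{w,w})\,z_2(w).
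\]
Apply Theorem \ref{thm:poisson} with the character $c\mapsto\psi(2\kappa c)$, complete the square, and use Lemma \ref{lem:gauss}:
\begin{align*}
(-1)^{mr}q^{\rho_1}\,\Theta(\cE_2)&=\sum_{v,w\in V}\psi\bigl(2\kappa\pair{v,w}-\kappa\pair{w,w}\bigr)\,z_1(v)\\
&=\sum_{v\in V}\psi(\kappa\pair{v,v})\,z_1(v)\sum_{w\in V}\psi(-\kappa\pair{w-v,w-v})\\
&=\varepsilon(D)^n\,q^{(\rho_1+\rho_2)/2}\,\Theta(\cE_1).
\end{align*}
Equivalently,
\begin{equation}\label{eq:final}
q^{-\rho_1/2}\,\Theta(\cE_1)=(-1)^{mr}\varepsilon(D)^n\,q^{-\rho_2/2}\,\Theta(\cE_2).
\end{equation}
By \eqref{eq:rho} and \eqref{eq:theta}, $\wt Z^r_m(\cG,\cE_j)$ equals $\chi(\det\cE_j)\,q^{-\rho_j/2}\,\Theta(\cE_j)$ times a constant that does not depend on $j$.

It remains to compare the characters. For a line bundle $\mathcal{M}$ on $X'$ we have $\chi(\mathcal{M}\otimes\sigma^*\mathcal{M})=\varepsilon(\Nm\mathcal{M})^n=1$. So applying $\chi$ to \eqref{eq:det} gives
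\[
\chi(\det\cE_1)\,\varepsilon(D)^n=\chi(\det\cE_2)\,\varepsilon(\frL)^{mn}.
\]
Multiplying \eqref{eq:final} by $\chi(\det\cE_1)$ now yields $\wt Z^r_m(\cG,\cE_1)=\delta\cdot\wt Z^r_m(\cG,\cE_2)$. This proves Proposition \ref{prop:transverse}, and with it Theorems \ref{thm:open} and \ref{thm:main}.\qed

\end{document}
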